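\documentclass[twocolumn,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Scalar and tensor spectra of inflation driven by Hawking radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two questions remain from the exchange \cite{comment, reply} on inflation driven by the Hawking radiation of Friedmann-Robertson-Walker (FRW) space-time. The first is whether the tensor spectrum becomes acceptable when evaluated at horizon exit. It does not, for any integration constant or admissible graviton state. The second is what scalar spectrum arises without an inflaton. We calculate it in linear theory, applying the emission law locally and including the shot noise of the Hawking flux. For a flux with logarithmic slope $q$ in the temperature, the spectral index is $n_s=1/(q-1)$. The Stefan-Boltzmann law thus gives $n_s=1/3$, and any set of emitted particles gives $n_s\le 1/3$. Even with a freely chosen thermal emission spectrum, the observed limit on the tensor-to-scalar ratio forces $n_s<0.90$, which is excluded.
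\end{abstract}

\maketitle

In \cite{modak2, modak} Modak and Singleton proposed that Hawking radiation from the apparent horizon drives inflation and then ends it. The comment \cite{comment} objected that the Planckian density of this model overproduces tensor perturbations. The reply \cite{reply} answered with two points. The first is that an integration constant can be chosen to lower the density at horizon exit. The second, left open there, is that the formulas for an inflaton need not apply to particle creation. We take up both points, and compare with the measured values \cite{planck, balkenhol}
\begin{equation}
\label{data}
\begin{gathered}
{\cal P}_R\simeq 2.1\times10^{-9},\qquad n_s=0.9682\pm0.0032,\\
r={\cal P}_T/{\cal P}_R<0.034
\end{gathered}
\end{equation}
at $k_*=0.05\,{\rm Mpc}^{-1}$. The first point turns out to be incorrect. However, the tensor amplitude can always be reduced by adding emitted species, so this objection alone does not exclude the mechanism. Our main result, Eq.~\eqref{main}, is the scalar spectrum for a general thermal emission law. It gives an exclusion which no choice of species or emission spectrum avoids, under assumptions stated below.

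Several earlier works are close to ours. (i) Perturbations in a smooth de Sitter to radiation transition were evolved in \cite{maartens}, and gravitational waves in running vacuum models were studied in \cite{tamayo}. (ii) Giovannini \cite{giovannini} treated a slow-roll phase supported by a density dependent bulk viscosity, and found too large a value of $r$ for its quasiadiabatic mode. Other viscous models have been reported to fit the data through an equivalent scalar field description \cite{bamba}. (iii) Viscous noise as a source of curvature perturbations is familiar from warm inflation \cite{bastero, laine}. We borrow that Langevin approach, but here there is no inflaton and the noise is fixed by the Hawking flux. (iv) A different scenario without an inflaton, using second order graviton sources and a nonlocal clock, is developed in \cite{bertacca}. Our results do not concern it. To our knowledge \eqref{main} and the bounds \eqref{third}, \eqref{ninety} and \eqref{floor} are new.

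We set $\hbar=c=k_B=1$ and $M^2=1/8\pi G$, and take space to be flat. A prime denotes $d/dN$ with $N=\ln a$, and
\begin{equation}
\epsilon=-H'/H,\qquad x=k/aH .
\end{equation}
The horizon has temperature $T=H/2\pi$ and emits an energy flux $p_c(T)$. Its area divided by the enclosed volume is $3H$, so the model reads \cite{modak}
\begin{equation}
\label{back}
\dot\rho+4H\rho=3Hp_c,\qquad \rho=3M^2H^2 .
\end{equation}
This is a fluid with total pressure $P=\rho/3-p_c$, and
\begin{equation}
\label{eps}
\epsilon=\frac{\rho+P}{2M^2H^2}=2-\frac{p_c}{2M^2H^2}.
\end{equation}

We begin with the first point. The Stefan-Boltzmann law gives $p_c=\alpha\rho^2$, where $\alpha=G^2/45$ in \cite{modak}. The solution of \eqref{back} is
\begin{equation}
\label{sol}
\rho=\frac{\rho_I}{1+(a/a_e)^4},\qquad
\epsilon=\frac{2a^4}{a^4+a_e^4},\qquad \rho_I=\frac{4}{3\alpha},
\end{equation}
and inflation ends at $a_e$. Let $H_I^2=\rho_I/3M^2$ and $k_e=a_eH_I$. The condition $k=aH$ is then $(\rho/\rho_I)(1-\rho/\rho_I)=(k/k_e)^4$. Horizon exit is the larger root,
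\begin{equation}
\label{exit}
\rho_{\rm exit}=\frac{\rho_I}{2}\left[1+\sqrt{1-4(k/k_e)^4}\,\right]\ge\frac{\rho_I}{2}.
\end{equation}
The constant invoked in \cite{reply} only translates $t$, and does not appear.

To fix $k_e$ we use the argument of \cite{liddle}. The pressure never exceeds $\rho/3$, so $a^2H$ never decreases. During inflation it is therefore at most its value late in the radiation era, $H_0\sqrt{\Omega_r}=2.16\times10^{-6}\,{\rm Mpc}^{-1}$ (with $a_0=1$). The vacuum tensor spectrum is \cite{starobinsky}
\begin{equation}
\label{pt}
{\cal P}_T=\left(\frac{2H^2}{\pi^2M^2}\right)_{k=aH}.
\end{equation}
This formula uses only Einstein's equations, $\epsilon\ll1$ and the absence of anisotropic stress, and makes no reference to an inflaton. With $M=3.81\times10^{56}\,{\rm Mpc}^{-1}$ and $(aH)^2\le H_0\sqrt{\Omega_r}\,H$, it follows that
\begin{equation}
\label{budget}
aH/k_*\le 8.6\times10^{26}\,{\cal P}_T^{1/4}
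\end{equation}
from the exit of $k_*$ to the end of inflation. For \eqref{sol} one has $a^2H\to k_e^2/H_I$, so the right side is also $k_e/k_*$, up to a small correction from later particle annihilations. The published $\alpha$ gives
\begin{equation}
\label{pI}
{\cal P}_T={\cal P}_I\equiv\frac{512\,G^2}{9\alpha}=2560,\qquad
\frac{k_e}{k_*}\simeq6\times10^{27}.
\end{equation}
By \eqref{exit} the density at horizon exit differs from $\rho_I$ by about one part in $10^{111}$.

A different graviton state does not help, as a back reaction argument of the type in \cite{tanaka} shows. A homogeneous, isotropic state with occupation numbers $n_k$ has pair correlations of modulus at most $\sqrt{n_k(n_k+1)}\le n_k+\sqrt{n_k}$. Hence
\begin{equation}
{\cal P}_T/{\cal P}_I\ge1+2n_k-2\sqrt{n_k(n_k+1)}\ge1-2\sqrt{n_k}.
\end{equation}
Take a band of unit width in $\ln k$, at a time during inflation when it lies at $x\ge10$. Its energy density is at least $10^4H_I^4\bar n/\pi^2$, where a bar is the band average. For the state to be admissible this cannot exceed $\rho_I$, so $\bar n\le6\times10^{-4}/{\cal P}_I$. Concavity of the square root gives
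\begin{equation}
\bar{\cal P}_T\ge{\cal P}_I-0.05\sqrt{{\cal P}_I}>2550,
\end{equation}
whereas \eqref{data} requires ${\cal P}_T<8\times10^{-11}$.

Nor does it help to restore the term dropped from the temperature in \cite{modak, reply}. The full expression is $T=H|y|/2\pi$ with $y=1-\epsilon/2$, and \eqref{eps} becomes $y=(\rho/\rho_I)y^4$. On the branch $y=0$ there is no inflation. On the other branch $y^3=\rho_I/\rho$, and $\rho'=-4(1-y)\rho$ integrates to
\begin{equation}
\rho^{1/3}=\rho_I^{1/3}+{\rm const}\times a^{-4/3}.
\end{equation}
De Sitter space is now an attractor and the exit is lost. We therefore keep $T=H/2\pi$.

We now turn to the second point. To cover possible repairs of the model we allow a general thermal flux,
\begin{equation}
\label{law}
p_c(T)=\sum_\pm\int_0^\infty\! d\omega\,w_\pm(\omega)f_\pm,\qquad
f_\pm=\frac{1}{e^{z}\mp1},
\end{equation}
where $z=\omega/T$. The weights $w_\pm(\omega)\ge0$ for bosons and fermions are arbitrary fixed functions. They include the number of species, their masses and their emissivities. Define
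\begin{equation}
q=\frac{d\ln p_c}{d\ln T},\qquad \ell=-\ln H+{\rm const},
\end{equation}
so that $\ell'=\epsilon$. Differentiating \eqref{eps} gives
\begin{equation}
\label{flow}
\frac{d\epsilon}{d\ell}=(q-2)(2-\epsilon).
\end{equation}
Let $\mu=-d\ln f_\pm/d\ln z=z/(1\mp e^{-z})$, and let $\langle\cdot\rangle_c$ be the average weighted by the integrand of \eqref{law}. Since $d\mu/d\ln z=\mu(1\mp zf_\pm)$,
\begin{equation}
\label{qflow}
\begin{gathered}
q=\langle\mu\rangle_c,\\
\frac{dq}{d\ell}=\langle\mu(1\mp zf_\pm)\rangle_c-\langle(\mu-q)^2\rangle_c\le1.4\,q .
\end{gathered}
\end{equation}
The inequality holds because $0\le1\mp zf_\pm\le1+1/e$.

We make three assumptions about the background. (i) During inflation $q\ge2$, which by \eqref{flow} means that $\epsilon$ grows monotonically. Afterwards the emission becomes negligible. (ii) During inflation $\langle\mu^2\rangle_c$ is bounded by a moderate constant, so the emitted quanta have energies of order $T$. Then $q$ is bounded and $q'=O(\epsilon)$. The constants in our error estimates depend on this bound. (iii) Inflation starts long before the observed modes freeze, and $\epsilon\ll1$ when they do.

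Since \cite{modak} specifies only the homogeneous equations, we must also say how the law acts in a perturbed universe. We evaluate \eqref{law} at the local temperature $T=\theta/6\pi$, where $\theta=\nabla_\mu u^\mu$ is the expansion of the fluid, and write
\begin{equation}
\label{local}
\begin{gathered}
T^{\mu\nu}=(\rho+P)u^\mu u^\nu+Pg^{\mu\nu},\\
P=\rho/3-p_c(\theta/6\pi)+\xi .
\end{gathered}
\end{equation}
(Using $p_c=\alpha\rho^2$ locally would give a squared sound speed of $-7/3$ at $\rho_I$ and an ill-posed evolution. Other choices are discussed below.)

The term $\xi$ is the shot noise of the flux, and its size follows from \eqref{law}. A thermally occupied mode has energy variance $\omega^2f_\pm(1\pm f_\pm)=T^2\partial_T(\omega f_\pm)$. The emitted energy therefore has a variance equal to $qT$ times its mean. The mean energy delivered to a volume $V$ in a time $\Delta t$ is $3Hp_cV\Delta t$, and its fluctuation is $-3H\int\xi\,dV dt$. Taking different horizon volumes and different times to emit independently, we obtain
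\begin{equation}
\label{noise}
\begin{gathered}
\langle\xi(t,{\bf x})\xi(t_1,{\bf x}_1)\rangle=\frac{S}{a^3}\,\delta(t-t_1)\,\delta^3({\bf x}-{\bf x}_1),\\
S=\frac{qTp_c}{3H}=\frac{\nu M^2H^2}{\pi},\qquad \nu\equiv\frac{q(2-\epsilon)}{3}.
\end{gathered}
\end{equation}
The same coefficient governs the response of the flux, $dp_c/d\theta=2M^2H\nu$. No new parameter has been introduced.

We work on slices orthogonal to $u^\mu$, with lapse $1+A$ and spatial metric $a^2(1+2{\cal R})\delta_{ij}$. The momentum constraint, Euler equation, Hamiltonian constraint and energy equation are \cite{bardeen}
\begin{equation}
\begin{gathered}
A={\cal R}',\qquad \delta P=-(\rho+P)A,\\
\delta\rho=2M^2\left(H\delta\theta+k^2{\cal R}/a^2\right),\\
\delta\dot\rho=-3H\delta\rho-(\rho+P)\delta\theta .
\end{gathered}
\end{equation}
Define $\phi$ by $\delta\rho=2M^2k^2\phi/a^2$, so that $\delta\theta=Hx^2(\phi-{\cal R})$. Inserting $\delta P=\delta\rho/3-2M^2H\nu\,\delta\theta+\xi$ gives
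\begin{align}
{\cal R}'&=-\gamma\,({\cal R}-b\phi)-\frac{\xi}{2M^2H^2\epsilon},\label{Req}\\
\phi'&=-(1+\epsilon)\phi+\epsilon{\cal R},\label{phieq}
\end{align}
where
\begin{equation}
\gamma=\frac{\nu x^2}{\epsilon},\qquad b=1-\frac{1}{3\nu}.
\end{equation}
These equations are exact at linear order, and $0<b<1$ during inflation. Because $\gamma$ contains $1/\epsilon$, a mode is still strongly damped at horizon exit. It freezes later, at a time $N_f$ which we define by $\gamma=q-1$. To leading order in $\epsilon$,
\begin{equation}
\label{freeze}
x_f^2=\frac{3(q-1)}{2q}\,\epsilon_f\ll1 .
\end{equation}
The doubt expressed in \cite{reply} about the inflaton formula is thus justified for the scalar modes.

Let ${\cal R}_0$ solve \eqref{Req} with $\phi$ omitted, a step we justify below. By \eqref{noise} the noise adds $Sx^3/8\pi^2M^4\epsilon^2$ per e-fold to its dimensionless spectrum ${\cal P}_0$. Hence
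\begin{equation}
\label{OU}
{\cal P}_0'=-2\gamma({\cal P}_0-J),\qquad J=\frac{H^2}{16\pi^3M^2}\,\frac{x}{\epsilon},
\end{equation}
with the solution
\begin{equation}
\label{int}
{\cal P}_0(N)=\int_0^\infty\! du\,e^{-u}J(N_1),\qquad u=2\int_{N_1}^N\!\gamma\,dN_2 .
\end{equation}
From \eqref{flow} and $q'=O(\epsilon)$ we have
\begin{equation}
\label{rates}
\begin{aligned}
(\ln\gamma)'&=-(2q-2)+O(\epsilon),\\
(\ln J)'&=-(2q-3)+O(\epsilon).
\end{aligned}
\end{equation}
Drop the $O(\epsilon)$ terms and hold $q$ at its value at $N_f$. For $N$ well after $N_f$ we then have $u=\gamma(N_1)/(q-1)$ and $J=J_f\,u^{(2q-3)/(2q-2)}$, so \eqref{int} is a Gamma function:
\begin{equation}
\label{PR}
{\cal P}_R=\frac{H_f^2}{16\pi^3M^2}\,
\Gamma\!\left(2-\frac{1}{2q-2}\right)\sqrt{\frac{3(q-1)}{2q\,\epsilon_f}} .
\end{equation}
By \eqref{freeze}, $k\propto a_f\sqrt{\epsilon_f}$, so $d\ln k=(q-1)dN_f$. Also $d\ln{\cal P}_R=-(q-2)dN_f$. Together with \eqref{pt} this gives our main result,
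\begin{equation}
\label{main}
n_s=\frac{1}{q-1},\qquad
r=\frac{32\pi}{\Gamma(2-n_s/2)}\sqrt{\frac{2(1+n_s)\,\epsilon_f}{3}} .
\end{equation}

We now show that the relative error in \eqref{PR} is $O(\epsilon_f)$. Two approximations were made. The first, made in \eqref{rates}, changes $\ln\gamma$ and $\ln J$ at a distance $\Delta$ from $N_f$ by $O[\max(\epsilon,\epsilon_f)(1+\Delta^2)]$. Toward the past this is cut off by $e^{-u}$. Toward the future $\epsilon\gamma$ and $\epsilon\gamma J$ fall at least as fast as $x^2$, up to bounded factors. The resulting changes in $u$ and in ${\cal P}_0/J_f$ are therefore $O(\epsilon_f)$.

The second approximation was the omission of $\phi$. Let $X$, $Y$ and $Z$ be the square roots of the spectra of ${\cal R}-{\cal R}_0$, $\phi$ and ${\cal R}_0$. Equations \eqref{Req} and \eqref{phieq} and the Cauchy-Schwarz inequality give
\begin{equation}
\label{XY}
X'\le-\gamma(X-Y),\qquad Y'\le-Y+\epsilon(X+Z).
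\end{equation}
Before $N_f$, Eq.~\eqref{rates} shows that $\gamma\ge1$, that $J/\gamma$ increases with time, and that $d\gamma/du$ is bounded. Thus $J(N_1)\le J(N)[1+O(u)]$ in \eqref{int}, and $Z=O(\sqrt J)$. For $\epsilon\le1/16$ the quantity $W=\max(X/4,Y)$ obeys
\begin{equation}
\label{W}
W'\le-\tfrac34W+\epsilon Z .
\end{equation}
Now $\epsilon\sqrt J\propto\sqrt{H\epsilon/a}$ grows toward the past at a rate at most $(1+\epsilon_f)/2<3/4$. Hence $W_f=O(\epsilon_f\sqrt{J_f})$. Equation \eqref{W} also shows that small perturbations present at the onset of inflation are erased. After $N_f$, \eqref{XY} gives $Y\le Y_f+\epsilon\sup(X+Z)$, and so
\begin{equation}
X\le X_f+Y_f\!\int_{N_f}\!\gamma\,dN+\sup(X+Z)\!\int_{N_f}\!\nu x^2dN .
\end{equation}
The two integrals are $O(1)$ and $O(\epsilon_f)$, while $Z=O(\sqrt{J_f})$ by \eqref{OU}. Therefore $X=O(\epsilon_f\sqrt{J_f})$ through the end of inflation, as claimed. After inflation $\epsilon\ge1$, and \eqref{Req} conserves ${\cal R}$ while $x\ll1$. The index in \eqref{main}, measured over an e-fold in $k$, is thus accurate to $O(\epsilon_f)$. The relative error in $r$ is $O(\epsilon_f\ln\epsilon_f)$, since $H$ changes slightly between horizon exit and $N_f$.

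We can now compare with observation. For the Stefan-Boltzmann law $q=4$, and \eqref{sol} and \eqref{freeze} give $a_f/a_e=(2k/3k_e)^{1/3}$. Then
\begin{equation}
\label{SB}
{\cal P}_R=\frac{3\,\Gamma(11/6)}{128\pi}\,{\cal P}_T\left(\frac{3k_e}{2k}\right)^{2/3},
\qquad n_s=\frac13 .
\end{equation}
With the published $\alpha$ this is formally ${\cal P}_R(k_*)\sim10^{20}$. A larger $\alpha$ lowers the amplitude but leaves the index unchanged. More generally, a degree of freedom of mass $m$ contributes the flux
\begin{equation}
\frac{T^4}{8\pi^2}\int_{m/T}^\infty dz\,z\left(z^2-\frac{m^2}{T^2}\right)f_\pm .
\end{equation}
The integral is a nondecreasing function of $T$, and so is any sum of such integrals. Hence $q\ge4$, and {\it for any number of species, with any masses and statistics},
\begin{equation}
\label{third}
n_s\le1/3 .
\end{equation}

This conclusion does not depend on the strength of the noise or on its being white in time. For constant $q$ and $H$, the change $N\to N+\lambda$, $k\to ke^{(q-1)\lambda}$ leaves $\gamma$ fixed. It multiplies $x^3/\epsilon^2$, the prefactor of the noise correlator in \eqref{Req}, by $e^{-(q-2)\lambda}$. Thus ${\cal P}_R\propto k^{-(q-2)/(q-1)}$ for any stationary noise which is spatially white on scales much larger than $1/H$.

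By \eqref{main} the observed index needs $q\simeq2.03$, close to the Stefan-Boltzmann exponent in one space dimension. (A similar link between scale invariance and dimensional reduction was found for vacuum fluctuations in \cite{amelino}.) One might hope to arrange this by choosing $w_\pm$. We now show that, at the observed scalar amplitude, {\it every law \eqref{law} satisfying our assumptions has}
\begin{equation}
\label{ninety}
n_s<0.90\qquad\mbox{whenever}\qquad r<0.034 .
\end{equation}
The reason is that a small $r$ requires a very small $\epsilon_f$, and a thermal law cannot steepen quickly enough to end inflation in time.

Suppose that $r<0.034$ and $n_s\ge0.90$ at $k_*$. Then $\Gamma(2-n_s/2)<0.89$, and \eqref{main} gives $r>127\sqrt{\epsilon_f}$. Using also \eqref{freeze},
\begin{equation}
\epsilon_f<10^{-7},\qquad q_f<2.112,\qquad \ln(1/x_f)>8.0 .
\end{equation}
Set $\ell=0$ at $N_f$. For $0\le\ell\le0.1$, Eq.~\eqref{qflow} gives $q\le2.112\,e^{1.4\ell}\le2.112+3.2\,\ell$. Integrating \eqref{flow},
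\begin{align}
\epsilon&\le10^{-7}+0.224\,\ell+3.2\,\ell^2\nonumber\\
&\le0.224\,(\ell+5\times10^{-7})(1+15\,\ell).
\end{align}
Inflation is therefore still under way at $\ell=0.1$. The number of e-folds needed to reach this point is
\begin{equation}
\Delta N=\int_0^{0.1}\frac{d\ell}{\epsilon}>\frac{\ln(8\times10^4)}{0.224}>50.3 .
\end{equation}
At that time
\begin{equation}
\ln(aH/k_*)=\ln(1/x_f)+\Delta N-0.1>58.2 .
\end{equation}
But \eqref{budget} with ${\cal P}_T<8\times10^{-11}$ requires $\ln(aH/k_*)<56.3$. This contradiction proves \eqref{ninety}.

The bound lies more than twenty standard deviations below the index in \eqref{data}, and it is not far from optimal. A pure power law, $w_\pm\propto\omega^{q-1}$, has $\epsilon/(2-\epsilon)=(a/a_e)^{2q-4}$. Hence $\ln(k_e/k_*)=\ln(1/x_f)+\ln(2/\epsilon_f)/(2q-4)$, which gives $n_s\simeq0.85$ at $r=0.034$.

Three limitations of the calculation should be stated. The first is the local law \eqref{local}. Like any first order viscous theory it responds instantaneously \cite{causal}, which is why modes can be damped outside the Hubble radius. A microscopic theory could give different gradient terms, and then \eqref{main} and \eqref{ninety} need not hold. For the Stefan-Boltzmann background, however, such changes cannot remove the excess power. Suppose that outside the Hubble radius
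\begin{equation}
\label{general}
\epsilon{\cal R}'=-x^2{\cal K}-\frac{\xi}{2M^2H^2},
\end{equation}
where ${\cal K}$ is any linear retarded response. Assume only that $|{\cal K}(N)|\le L\sup_{N_1\le N}|{\cal R}(N_1)|$, with a constant $L\ge1$, for the perturbations generated by $\xi$. This allows memory. It also includes every smooth law $P(\rho,\theta)$ with the same background, since \eqref{phieq} gives $|\phi|\le\sup|{\cal R}|$.

By Gronwall's inequality, the response $g$ to a unit jump of ${\cal R}$ at $N_1$ satisfies
\begin{equation}
|g-1|\le e^{LU}-1,\qquad U=\int_{N_1}\frac{x^2}{\epsilon}\,dN=\frac{x_1^2}{6\epsilon_1},
\end{equation}
where we used $x^2/\epsilon\propto a^{-6}$ for $a\ll a_e$. Once $x^2/\epsilon$ has fallen below $2/L$, every jump has $g\ge2-e^{1/3}>0.6$. The noise supplies the power ${\cal P}_Tx^3/6\pi\epsilon^2\propto a^{-11}$ per e-fold. Earlier noise, and any sources or initial data uncorrelated with $\xi$, can only add to the variance. Integrating $0.36$ times this power from the time when $x^2/\epsilon=2/L$ gives
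\begin{equation}
\label{floor}
{\cal P}_R\ge5\times10^{-3}\,L^{-11/6}\,{\cal P}_T\,(k_e/k)^{2/3}.
\end{equation}

A fixed sound speed, $\delta P=c_s^2\delta\rho+\xi$, makes the tilt worse. In terms of ${\cal R}$ and $\phi/\epsilon$, the equations for constant $q$ and $\epsilon\ll1$ then depend on $k$ only through $x$ and the factor $1/\epsilon$ multiplying the noise. Any de Sitter invariant noise which gives a finite spectrum gives ${\cal P}_R\propto(\epsilon^{-2})_{k=aH}$. Thus $n_s=9-4q$, which is $-7$ for $q=4$.

The second limitation is that \eqref{ninety}, unlike \eqref{third}, uses the noise strength in \eqref{noise}. A leading order slow-roll estimate indicates what would be needed to evade it. Take $w_+=0$ and $w_-\propto\omega$ above a threshold frequency, with the coefficient tuned so that $p_c/4M^2H^2\to1$ at high temperature. Then $\epsilon\propto H^{-2}$, and $\epsilon\simeq1/(2N_e)$ at $N_e$ e-folds before the end. If $S$ is multiplied by a constant $B$, Eq.~\eqref{PR} gives $n_s\simeq1-3/(2N_e)\simeq0.97$ and $r\simeq13/B$ for $N_e\simeq50$. A fit along these lines needs both a tuned $T^2$ law and noise about 400 times the thermal value. We know of no derivation of either from Hawking radiation.

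The third limitation is that we have used linear theory, with no additional field generating curvature perturbations after inflation. Where the computed perturbations exceed unity, at the observed wavelengths or at shorter ones, the conclusion is that the FRW solution is not a consistent background. We make no claim about the nonlinear regime.

Finally, the running vacuum models of $H^4$ inflation \cite{lima, sola} have the same total stress tensor as \eqref{local}, with $p_c=4\rho_{\rm vac}/3$, if $H$ is read locally as $\theta/3$. Their noise need not be \eqref{noise}. But if their perturbations are seeded by any stationary pressure noise which is spatially white on large scales, the scaling argument following \eqref{third} applies, and the $H^4$ law again gives $n_s=1/3$.

\end{document}
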